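\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\title{The Lerch Zeta Function: Logarithmic Growth in the Critical Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M35. Secondary: 11L07, 11M26}
\keywords{Hurwitz zeta function, Lerch zeta function, Lindel\"of hypothesis}

\begin{document}
\begin{abstract}
We study the growth on vertical lines $s=\sigma+it$ of the Lerch zeta function
$\zeta(s,a,c)=\sum_{n\ge0}e^{2\pi ina}(n+c)^{-s}$, for irrational $a$ and rational $c$.
Let $\mu$ be the irrationality exponent of $a$. From the Riemann hypothesis for Dirichlet
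$L$-functions, whose proof was recently announced, we deduce that $\zeta(s,a,c)$ is bounded
by a power of $\log t$ for $\sigma>1-\frac1{2\mu}$. This abscissa is best possible for every
$a$. For finite $\mu$ the maximal order on $\sigma=1$ is $\kappa\log\log\log t$, with a
constant $\kappa$ independent of $a$. For almost all $a$, the zero-free half-plane
$\sigma>\frac78$ already gives this maximal order, and logarithmic growth for
$\sigma>\frac{23}{24}$. Corresponding results hold for the Hurwitz zeta function with
irrational parameter in the left half of the critical strip.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $e(x)=e^{2\pi ix}$ and $s=\sigma+it$. For real $a$ and $0<c\le1$, the
{\em Lerch zeta function} is
\begin{equation}\label{101}
\zeta(s,a,c):=\sum_{n=0}^\infty\frac{e(na)}{(n+c)^s}.
\end{equation}
Lagarias and Li \cite{LL} continued it in three complex variables and computed its monodromy.
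Two of the strata singled out in their paper carry classical functions: the
{\em Hurwitz zeta function} $\zeta(s,c)=\zeta(s,0,c)$, and the {\em periodic zeta function}
\begin{equation}\label{102}
F(s,a):=\sum_{n=1}^\infty\frac{e(na)}{n^s}=e(a)\zeta(s,a,1).
\end{equation}
The Riemann zeta function lies where these strata meet, and one wants to know which of its
properties persist in the family. The Euler product and the Riemann hypothesis do not.
Garunk\v{s}tis and Steuding \cite{GS} asked whether the Lindel\"of hypothesis does, that is,
whether $\zeta(s,a,c)\ll t^\epsilon$ for $\sigma\ge\frac12$.

We show that in a fixed part of the critical strip much more is true. When $c$ is rational and
$a$ is irrational, but not a Liouville number, the Lerch zeta function grows there only like
a power of $\log t$. This is false for $\zeta(s)$ on every line $\sigma<1$. Our upper bounds
use the following statement, for a fixed $\theta\in[\frac12,1)$.
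\begin{quote}
$Z(\theta)$: No Dirichlet $L$-function vanishes in the half-plane $\sigma>\theta$.
\end{quote}
The statement $Z(\frac78)$ is contained in the main theorem of \cite{OA}. A proof of
$Z(\frac12)$ was announced by Alp\"oge on November 20, 2026; see \cite[\S6.2]{Guo} for an
account. Both are reported to have been formally verified. They are recent and we have not
checked them, so each of our theorems names the case it uses.

First, under $Z(\frac12)$, we find exactly where logarithmic growth stops. The transition
occurs at $\sigma=1-1/(2\mu(a))$, where $\mu(a)$ is the irrationality exponent. This is the
line $\sigma=\frac34$ for almost all $a$ and, by Roth's theorem, for all algebraic irrational $a$.

Second, we obtain an asymptotic formula for the maximum of $|\zeta(1+it,a,c)|$ over
$0\le t\le T$. The corresponding problem for $\zeta(1+it)$ is not settled by Littlewood's
theorem, which under the Riemann hypothesis leaves a factor $2$ between the upper and lower
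bounds \cite[Chap.~14]{Ti}.

Third, we prove a maximal inequality in the variable $a$. It turns any zero-free half-plane
into logarithmic growth in a strip for almost all $a$, with an explicit exponent. It also shows
that almost every additive twist of an arbitrary ordinary Dirichlet series, suitably normalized,
satisfies the Lindel\"of bound in a fixed strip.

Earlier upper bounds for irrational parameters inside the critical strip were powers of $t$.
They include the exponent $\frac{13}{84}+\epsilon$ on the critical line \cite{ST}, and
exponents of order $(1-\sigma)^{3/2}$ from Vinogradov's method, as in \cite{Fo}. Under
$Z(\frac12)$, expanding $e(na)$ in Dirichlet characters as in Baker and Harman \cite{BH} gives
$F(s,a)\ll t^\epsilon$ for $\sigma\ge\frac34$, and we do not claim this as new. That argument
cannot give a power of $\log t$, because the individual $L$-functions become much larger.
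Lower bounds for the Hurwitz zeta function are given in \cite{RS,YZZ}. Our work on $\sigma=1$
builds on Montgomery and Vaughan \cite{MV} and on Granville and Lamzouri \cite{GL}, who showed
that a large minor arc sum with multiplicative coefficients comes from integers with a very
large prime factor. General references are \cite{LG} for the Lerch zeta function and
\cite{Da,IK,Mo} for the analytic tools.

\section{Summary of results}

Throughout, $a$ is a real irrational number. Its {\em irrationality exponent}
$\mu(a)\in[2,\infty]$ is the supremum of the $\nu$ for which $|a-b/q|<q^{-\nu}$ has
infinitely many rational solutions. Except in Corollary \ref{cor24}, the number $c=r/k$ is
rational, with $1\le r\le k$ and $(r,k)=1$. Put
\[
\sigma_a:=1-\frac1{2\mu(a)},\qquad M(\sigma,T):=\max_{0\le t\le T}|\zeta(\sigma+it,a,c)|.
\]
Negative $t$ are covered by replacing $a$ with $-a$.

\begin{theorem}\label{th21}
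{\rm (Growth Threshold)}

(1) Assume $Z(\frac12)$. If $\sigma_a<\sigma<1$, there is a constant $B$ such that, for large $T$,
\begin{equation}\label{201}
\frac{(\log T)^{1-\sigma}}{\log\log T}\ll M(\sigma,T)\ll(\log T)^B.
\end{equation}

(2) If $\frac12<\sigma<\sigma_a$ and $0<\lambda<\sigma_a-\sigma$, there are arbitrarily large
$t$ with
\[
|\zeta(\sigma+it,a,c)|>\exp\big((\log t)^\lambda\big).
\]
\end{theorem}

The upper bound is proved in \S4. The two lower bounds are proved in \S6 and need no hypothesis.
For the edge of the strip define
\begin{equation}\label{202}
\kappa_k:=\frac k{\varphi(k)}\sup_f\sum_{\substack{h\bmod k\\(h,k)=1}}
\int_0^1\Big|\sum_{\substack{d\ge1\\ d\equiv h\ (k)}}\frac{f(d)e(dx)}d\Big|\,dx.
\end{equation}
Here $f$ runs over completely multiplicative functions of modulus one, and the series converge
in $L^2[0,1]$. Comparison with the first Fourier coefficient and with the $L^2$-norm gives
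$1\le\kappa_1\le\pi/\sqrt6$.

\begin{theorem}\label{th22}
{\rm (Maximal Order on the Edge)}
Assume $Z(\frac12)$. If $\mu(a)<\infty$, then as $T\to\infty$,
\begin{equation}\label{203}
M(1,T)\sim\kappa_k\log\log\log T.
\end{equation}
\end{theorem}

This is proved in \S7. The next result needs only some zero-free half-plane.

\begin{theorem}\label{th23}
{\rm (Almost All Parameters)}
Assume $Z(\theta)$. For almost every $a$ and every rational $c\in(0,1]$, formula \eqref{203}
holds, and
\begin{equation}\label{204}
M(\sigma,T)\ll(\log T)^{\frac{1-\sigma}{1-\theta}+\epsilon}
\qquad\text{for}\quad\frac{2+\theta}3<\sigma<1.
\end{equation}
\end{theorem}

For $\theta=\frac78$ this gives the exponent $8(1-\sigma)+\epsilon$ in $\sigma>\frac{23}{24}$.
For $\theta=\frac12$ it gives $2-2\sigma+\epsilon$ in $\sigma>\frac56$, which is the exponent
in Littlewood's bound for $\log\zeta(s)$. The functional equation carries these results to the
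Hurwitz zeta function.

\begin{cor}\label{cor24}
{\rm (Hurwitz Zeta Function)}
Assume $Z(\frac12)$, and let $c\in(0,1)$ be irrational. An estimate
\begin{equation}\label{205}
\zeta(\sigma+it,c)\ll t^{\frac12-\sigma}(\log t)^B\qquad(t\to\infty)
\end{equation}
holds with some $B$ if $0\le\sigma<\frac1{2\mu(c)}$, and with no $B$ if
$\frac1{2\mu(c)}<\sigma<\frac12$. If $\mu(c)<\infty$, then
\begin{equation}\label{206}
\limsup_{t\to\infty}\frac{|\zeta(it,c)|}{\sqrt t\,\log\log\log t}=\frac{\kappa_1}{\sqrt{2\pi}}.
\end{equation}
Under $Z(\frac78)$ alone, almost every $c$ satisfies \eqref{206}, and \eqref{205} for
$0\le\sigma<\frac1{24}$.
\end{cor}

The method of Theorem \ref{th23}, developed in \S5, does not require multiplicative coefficients
if one asks only for the Lindel\"of bound.

\begin{theorem}\label{th25}
{\rm (Additive Twists)}
Assume $Z(\theta)$. Let $\gamma_n$ be complex numbers with
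$\sum_{n\le x}|\gamma_n|^2\ll x^{1+\epsilon}$ for every $\epsilon>0$. For almost every $a$,
and every $\sigma>\frac{2+\theta}3$, the series $\sum_n\gamma_ne(na)n^{-\sigma-it}$ converges
and is $O((|t|+3)^\epsilon)$.
\end{theorem}

\paragraph{\bf Notation.}
We put $\tau=|t|+3$, $\eta=1-\theta$ and $\log_3T=\log\log\log T$. The letter $p$ denotes a
prime. The largest and smallest prime factors of $n$ are $P^+(n)$ and $P^-(n)$, with $P^+(1)=1$.
A {\em weight} is a fixed smooth function $w$ supported in $[\frac12,4]$, and $\tilde w$ is its
Mellin transform. We fix nonnegative weights $w_0,w_1$ such that $\sum_{j\ge0}w_0(x/2^j)=1$
for $x\ge1$, and $w_1\ge1$ on $[1,2]$. Implied constants may depend on
$\epsilon,\theta,\sigma$, on the weights, and on the fixed series under study. In the lemmas and
propositions of \S\S3--5 they do not depend on the frequency $\alpha$.

\section{Preliminary estimates}

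With $\alpha=a/k$ we have $\zeta(s,a,c)=k^se(-r\alpha)F_{r,k}(s,\alpha)$, where
\begin{equation}\label{301}
F_{r,k}(s,\alpha):=\sum_{\substack{n\ge1\\ n\equiv r\ (k)}}\frac{e(n\alpha)}{n^s}
=\frac1k\sum_{j\bmod k}e\Big(-\frac{rj}k\Big)F\Big(s,\alpha+\frac jk\Big).
\end{equation}
Each $\alpha+j/k$ has irrationality exponent $\mu(a)$. By partial summation these series
converge for $\sigma>0$, and their partial sums are $O(\tau)$.

Let $\delta(\psi)$ be $1$ if the character $\psi$ is principal, and $0$ otherwise.

\begin{lemma}\label{le31}
Assume $Z(\theta)$. Let $\cN$ be the set of primes or the set of positive integers. For a
character $\psi$ modulo $m$, real $u$ and $P\ge4$,
\[
\sum_{n\in\cN}\psi(n)n^{-iu}w\Big(\frac nP\Big)\ll\frac{\delta(\psi)P}{1+u^2}+P^\theta\cL.
\]
Here $\cL=\log(m(|u|+3))$ in the first case, and $\cL=(mP(|u|+3))^\epsilon$ in the second.
\end{lemma}

\begin{proof}
In the first case put $W(x)=w(x)/\log(Px)$, whose derivatives are bounded uniformly in $P$.
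The explicit formula \cite[\S5.5]{IK} gives
\[
\sum_n\Lambda(n)\psi(n)n^{-iu}W\Big(\frac nP\Big)
=\delta(\psi)\tilde W(1-iu)P^{1-iu}-\sum_\rho\tilde W(\rho-iu)P^{\rho-iu}+O(\cL).
\]
Here $\rho$ runs over the nontrivial zeros of the associated primitive $L$-function, and the
error includes the primes dividing $m$. The usual count of zeros in unit intervals gives
$\sum_\rho|\tilde W(\rho-iu)|\ll\cL$. Higher prime powers contribute $O(P^{1/2})$.

In the second case use Mellin inversion and move the contour to $\sigma=\theta+\epsilon$.
On this line $L(s,\psi)\ll(m\tau)^\epsilon$, by Littlewood's standard deduction from a
zero-free half-plane, cf.\ \cite[\S14.2]{Ti}.
\end{proof}

The next lemma separates variables that are tied by an inequality.

\begin{lemma}\label{le32}
For $X\ge2$ there is a function $K$ supported in $[-X^5,X^5]$, with
$\int(|K|+|K|^2)\ll\log X$, such that for all integers $1\le m,n\le X$,
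\[
\one_{m\le n}=\int K(u)(m/n)^{iu}\,du+O(X^{-4}).
\]
\end{lemma}

\begin{proof}
We have $m\le n$ exactly when $\log(m/n)$ lies in $[-2\log X,\frac1{4X}]$, and $\log(m/n)$ is
always at distance at least $\frac1{4X}$ from both endpoints. The Fourier transform of this
interval is $O(\min(\log X,1/|u|))$. Truncating the inversion formula at $|u|=X^5$ costs $O(X^{-4})$.
\end{proof}

Let $U\ge1$ and $n>U$. Multiply the prime factors of $n$ in decreasing order until the product
first exceeds $U$. This gives a unique factorization
\begin{equation}\label{302}
n=md,\qquad m>U\ge m/P^-(m),\qquad P^+(d)\le P^-(m).
\end{equation}
The device is familiar from work on smooth numbers, such as \cite{Va}, and the next estimate
is a standard consequence.

\begin{lemma}\label{le33}
Let $f$ be completely multiplicative with $|f|\le1$. Let $N\ge2$ and $1\le U\le N^{1/3}$.
Suppose $|\alpha-b/q|\le q^{-2}$, with $(b,q)=1$ and $U\le q\le N/U$. Then for $x\le N$,
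\[
\sum_{\substack{n\le x\\P^+(n)\le N/U}}f(n)e(n\alpha)\ll\frac{N(\log N)^4}{\sqrt U}.
\]
\end{lemma}

\begin{proof}
The terms $n\le U$ are negligible. Factor the others by \eqref{302}. Either $m$ is prime or
$m\le U^2$, so $U<m\le N/U$. Restrict $m$ to a range $(M,2M]$ with $U\le M<N/U$, and $d$ to
$d\le D=N/M$. Remove the conditions $md\le x$ and $P^+(d)\le P^-(m)$ by Lemma \ref{le32}.
At a total cost of a factor $(\log N)^3$, we are left with sums $\sum\gamma_m\gamma'_de(md\alpha)$
with bounded coefficients. By Cauchy's inequality the squared modulus of such a sum is
\[
\ll M\sum_{d,d'\le D}\min\big(M,\|(d-d')\alpha\|^{-1}\big)
\ll MD\Big(\frac Dq+1\Big)(M+q\log q)\ll\frac{N^2\log N}U.\qedhere
\]
\end{proof}

\section{Exponential sums and the upper bound}

Sums of $\chi(n)n^{-it}$ over all integers cannot be bounded with only a logarithmic loss in
$t$, because of the small prime factors of $n$. We therefore apply $Z(\frac12)$ to a bounded
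number of large prime factors only, and treat the cofactor in mean square.

\begin{prop}\label{pr41}
Assume $Z(\frac12)$. For each $\epsilon>0$ there is a $B_0$ with the following property. If
$\alpha=b/q+\beta$ with $(b,q)=1$, and $Q:=q(1+N|\beta|)\le2\sqrt N$, then
\[
\sum_nw\Big(\frac nN\Big)e(n\alpha)n^{-it}\ll
N^\epsilon\Big(\frac N{\sqrt Q}+N^{3/4}(\log\tau)^{B_0}\Big).
\]
\end{prop}

\begin{proof}
We may suppose that $\epsilon$ is small and $N$ is large, and it is enough to obtain
$N^{O(\epsilon)}$ in place of $N^\epsilon$. Put $H=1+N|\beta|$. By Mellin inversion,
\[
w(y)e(N\beta y)=\int W(u)y^{iu}\,du,\qquad W(u)\ll H^{-1/2}(1+|u|/H)^{-2}.
\]
The bound follows from the second derivative test in the variable $\log y$ when $|u|\le100H$,
and from integration by parts otherwise.

Write the summation variable as $gn$, where every prime factor of $g$ divides $q$, and $(n,q)=1$.
By Rankin's bound there are $O(N^\epsilon)$ such $g\le4N$. Fix one, and set
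\[
x=4N/g,\qquad q'=q/(q,g),\qquad Q'=q'H,
\]
so that $n\le x$ and $Q/g\le Q'\le2\sqrt N$. The fraction $gb/q$ has reduced denominator $q'$.
Hence $e(gnb/q)$ is a linear combination of the values $\chi(n)$, for $\chi$ modulo $q'$. The
coefficients are Gauss sums divided by $\varphi(q')$, and so are $O(N^\epsilon/\sqrt{q'})$.
We claim that for every real $t$,
\begin{equation}\label{401}
\sum_{\chi\bmod q'}\int_0^H\Big|\sum_{\substack{n\le x\\(n,q)=1}}\chi(n)n^{i(u-t)}\Big|\,du
\ll N^{O(\epsilon)}\big(x+\sqrt{Q'}\,N^{3/4}(\log\tau)^{2/\epsilon}\big).
\end{equation}
The proposition follows on splitting the $u$-axis into intervals of length $H$ and applying
\eqref{401} with $t$ translated, since $x/\sqrt{Q'}\le4N/\sqrt Q$.

To prove \eqref{401} we use the mean value theorem \cite[Theorem 6.4]{Mo}: for $|\gamma_d|\le1$,
\begin{equation}\label{402}
\sum_{\chi\bmod q'}\int_0^H\Big|\sum_{d\le D}\gamma_d\chi(d)d^{iu}\Big|^2du\ll(Q'+D)D.
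\end{equation}
The terms $n\le\sqrt N$ contribute at most $Q'\sqrt N\ll\sqrt{Q'}N^{3/4}$. Factor the others
by \eqref{302} with $U=\sqrt N$. We apply Lemma \ref{le32} with $X=N^2$, so that its error
terms are negligible. There are two cases.

{\em Case 1: $P^-(m)\le N^\epsilon$.} Here $m\le N^{1/2+\epsilon}$ and $d\le D=x/\sqrt N$.
Remove the conditions $md\le x$ and $P^+(d)\le P^-(m)$. The inner sum in \eqref{401} becomes
a product of two sums as in \eqref{402}. By Cauchy's inequality the contribution is
\[
\ll(\log N)^2N^{1/2+\epsilon}\big(\sqrt{Q'D}+D\big)\ll N^{2\epsilon}\big(\sqrt{Q'}N^{3/4}+x\big).
\]

{\em Case 2: $P^-(m)>N^\epsilon$.} Here $m=p_1\cdots p_j$ with $j\le2/\epsilon$. Apart from
coprimality to $q$, the conditions of summation are
\begin{gather*}
p_1\ge\dots\ge p_j\ge P^+(d),\qquad p_j>N^\epsilon,\\
p_1\cdots p_{j-1}\le\sqrt N<p_1\cdots p_j,\qquad p_1\cdots p_jd\le x.
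\end{gather*}
Insert the dyadic weights $w_0(p_i/P_i)$, and put $M=P_1\cdots P_j$. We need only consider
$P_i\ge4$ and $\sqrt N\ll M\ll x$, and may restrict $d$ to $d\le D$ with
$D\asymp x/M\ll\sqrt N$. Now remove all the displayed inequalities. At the cost of a power of
$\log N$ depending on $\epsilon$, the inner sum becomes
\[
\Big(\sum_{d\le D}\gamma_d\chi(d)d^{iu}\Big)
\prod_{i=1}^j\ \sum_{p\nmid q}\chi(p)p^{-i(t_i-u)}w_0\Big(\frac p{P_i}\Big).
\]
Here $|\gamma_d|\le1$ and $t_i=t+O(N^{10})$, and these do not depend on $\chi$ or $u$.

Apply Lemma \ref{le31}, with modulus $q$, to each sum over primes. If the first term of that
lemma dominates for some $i$, estimate the other factors trivially. This bounds the product by
\[
\ll\sqrt M(\log N\tau)^j+\delta(\chi)M\sum_{i=1}^j\frac1{1+(t_i-u)^2}.
\]
The second term contributes $O(DM)=O(x)$ to \eqref{401}. By Cauchy's inequality and
\eqref{402}, the first contributes
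\[
\ll\sqrt M(\log N\tau)^j\sqrt{Q'(Q'+D)D}\ll\sqrt{Q'}N^{3/4}(\log N\tau)^j.
\]
This proves \eqref{401}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th21}]
Let $\mu(\alpha)=\mu(a)<\infty$ and $\sigma_a<\sigma\le1$. Choose $\nu>\mu(a)$ and $\rho$ with
$1-\sigma<\rho<\frac1{2\nu}$; note that $\rho<\frac14$. Dirichlet's theorem gives a reduced
fraction $b/q$ with $q\le\sqrt N$ and $|\beta|\le1/(q\sqrt N)$. Since $|\beta|\gg q^{-\nu}$,
\[
Q\gg q+Nq^{1-\nu}\ge N^{1/\nu}.
\]
Apply Proposition \ref{pr41} with $w(y)=w_0(y)y^{-\sigma}$ and small $\epsilon$. If $B$ is large
enough, the sum there is $O(N^{1-\rho})$ whenever $|t|\le2T$ and $N\ge(\log T)^B$. These dyadic
blocks contribute $O(1)$ to $F(s,\alpha)$. Therefore
\begin{equation}\label{403}
F(s,\alpha)=\sum_{n\le Y}\frac{e(n\alpha)}{n^s}+O(Y^{1-\sigma}),
\qquad Y=(\log T)^B,\quad|t|\le2T.
\end{equation}
The upper bound follows from \eqref{301} on estimating this sum trivially.
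\end{proof}

\section{A maximal inequality}

With $Z(\theta)$ in place of $Z(\frac12)$, the argument of \S4 gives $N^{\theta+1/4}$, which is
worse than trivial for $\theta=\frac78$. Instead we compare two frequencies that differ by a
fraction with small denominator. Their correlation is a major arc sum, wherever the frequencies
themselves lie. We exploit this by the duality argument of Hal\'asz and Tur\'an \cite{HT} and
Montgomery \cite[Chap.~8]{Mo}. We assume $Z(\theta)$ throughout this section.

\begin{lemma}\label{le51}
Let $\cN$ be as in Lemma \ref{le31}, and let $T\ge P\ge4$ and $0<v\le1$. Put
\[
S(\beta,t)=\sum_{\substack{n\in\cN\\P<n\le2P}}\gamma_ne(n\beta)n^{-it},
\qquad\text{where}\quad\sum|\gamma_n|^2\le P.
\]
Let $\cL=\log T$ if $\cN$ is the set of primes, and $\cL=T^\epsilon$ otherwise. There is a
constant $C_0$ such that, if $L:=v^4P^{2\eta}\cL^{-2}\ge C_0$, then
\[
\int_{-T}^T\int_0^1|S|^2\,\one_{|S|>vP}\,d\beta\,dt\ll\frac{P^2}L.
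\]
\end{lemma}

\begin{proof}
Let $c_0<1$ be a small positive constant and $C_0=4/c_0$. Choose a prime
$\ell\in[c_0L/2,c_0L]$, and note that $\ell\le P$. For $|u|\le2T$ put
\[
\Delta(j,u)=\sum_{n\in\cN}w_1(n/P)e(jn/\ell)n^{-iu}.
\]
If $\ell\nmid jn$, expand $e(jn/\ell)$ in characters modulo $\ell$. The principal character has
coefficient $-1/(\ell-1)$, and the others have coefficients $O(\ell^{-1/2})$. The multiples of
$\ell$ contribute $O(1)$, unless $\cN$ consists of all positive integers and $P\ge4\ell$. In that
case they are covered by Lemma \ref{le31} with length $P/\ell$. Thus Lemma \ref{le31} gives
\begin{equation}\label{501}
\Delta(j,u)\ll\Big(\one_{\ell\mid j}+\frac1\ell\Big)\frac P{1+u^2}+\sqrt\ell\,P^\theta\cL,
\end{equation}
and the last term is at most $\sqrt{c_0}\,v^2P$.

Fix $\beta$. Let $G(j,t)=S(\beta+j/\ell,t)$ if $|t|\le T$ and this value exceeds $vP$ in
modulus, and let $G(j,t)=0$ otherwise. Then
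\[
I:=\sum_{j\bmod\ell}\int|G(j,t)|^2dt=\sum_n\gamma_ne(n\beta)\Phi(n),
\]
where
\[
\Phi(n)=\sum_{j\bmod\ell}\int\overline{G(j,t)}\,e(jn/\ell)n^{-it}\,dt.
\]
Use Cauchy's inequality, expand the square, and insert \eqref{501}. In the part coming from the
first term of \eqref{501}, use $2|GG'|\le|G|^2+|G'|^2$. We obtain
\[
I^2\le P\sum_{n\in\cN}w_1\Big(\frac nP\Big)|\Phi(n)|^2
\ll P^2I+\sqrt{c_0}\,v^2P^2\Big(\sum_j\int|G|\,dt\Big)^2\le P^2I+\sqrt{c_0}\,I^2.
\]
If $c_0$ is small enough, it follows that $I\ll P^2$. Now integrate over $0\le\beta\le1/\ell$.
\end{proof}

\begin{prop}\label{pr52}
For $N,T\ge2$ and $0<v\le1$, the set of $\alpha\in[0,1]$ with
\begin{equation}\label{502}
\max_{x\le N}\ \max_{|t|\le T}\Big|\sum_{n\le x}e(n\alpha)n^{-it}\Big|>vN
\end{equation}
has measure $O\big(N^{-2\eta+\epsilon}v^{-6}(\log T)^2\big)$.
\end{prop}

\begin{proof}
Again a loss of $N^{O(\epsilon)}$ is acceptable. We may suppose that $N$ is large and
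$T\ge N^{10}$. Put $v_1=vN^{-\epsilon}$ and $U=v_1^{-2}$. The assertion is trivial unless
\begin{equation}\label{503}
v_1^6N^{2\eta}\ge C_0(\log2T)^2,
\end{equation}
which we assume. Since $\eta\le\frac12$, this gives $U\le N^{1/3}$.

Every $\alpha$ has a reduced approximation $|\alpha-b/q|\le U/(qN)$ with $q\le N/U$. Discard the
$\alpha$ for which $q<U$. They have measure $O(U^2/N)$, and $U^2/N\le v_1^{-6}N^{-2\eta}$.
For the remaining $\alpha$, Lemma \ref{le33} shows that the terms with $P^+(n)\le N/U$
contribute $o(vN)$ to \eqref{502}.

Every other $n\le N$ is uniquely $dp$ with $p>N/U\ge N^{2/3}$. For $P=2^jN/U<N$, put $D=N/P$ and
\[
S(\beta,t)=\sum_{P<p\le2P}e(p\beta)p^{-it},\qquad
A_P(\alpha,t)=\sum_{d\le D}d^{-it}S(d\alpha,t).
\]
By Lemma \ref{le32} with $X=N^2$, the terms with $P<p\le2P$ contribute
\begin{equation}\label{504}
\ll1+\int|K(u)A_P(\alpha,t-u)|\,du.
\end{equation}

Convolution in $\beta$ with the kernel $\sum_{P<m\le2P}e(m\beta)$ leaves $S$ unchanged, and this
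kernel has $L^1$-norm $O(\log N)$. Let $S^\sharp$ be the convolution of $S\one_{|S|>v_1P}$ with
it. Then $S=S^\sharp+O(v_1P\log N)$. Defining $A_P^\sharp$ with $S^\sharp$ in place of $S$, we get
\[
A_P=A_P^\sharp+O(v_1N\log N).
\]
These errors contribute $o(vN)$ to the sum of \eqref{504} over $P$. By Cauchy's inequality,
every remaining $\alpha$ that satisfies \eqref{502} therefore has
\begin{equation}\label{505}
\sum_P\int_{-2T}^{2T}|A_P^\sharp(\alpha,t)|^2dt\ge v_1^2N^2.
\end{equation}

Since $P\ge v_1^2N$ and $\eta\le\frac12$, we have $v_1^4P^{2\eta}\ge v_1^6N^{2\eta}$. By
\eqref{503}, Lemma \ref{le51} applies with $v_1$ and $2T$. The frequencies of $A_P^\sharp$ in
$\alpha$ are products $dm\le2N$, and each integer arises in $O(N^\epsilon)$ ways. Parseval's
formula and Bessel's inequality now give
\begin{align*}
\int_{-2T}^{2T}\int_0^1|A_P^\sharp|^2\,d\alpha\,dt
&\ll N^\epsilon D\int_{-2T}^{2T}\int_0^1|S|^2\,\one_{|S|>v_1P}\,d\beta\,dt\\
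&\ll N^{1+\epsilon}P^{1-2\eta}v_1^{-4}(\log T)^2
\le N^{2-2\eta+\epsilon}v_1^{-4}(\log T)^2.
\end{align*}
Summing over $P$ and comparing with \eqref{505} gives the result.
\end{proof}

\begin{proof}[Proof of \eqref{204}]
Apply Proposition \ref{pr52} with $N=2^i$, $\log T=2^j$ for $0\le j\le i$, and
$v=N^{-\eta/3+\epsilon}(\log T)^{1/3}$. The exceptional set has measure $O(N^{-5\epsilon})$,
and it is empty if $v>1$. By the Borel--Cantelli lemma, almost every $\alpha$ satisfies
\begin{equation}\label{506}
\sum_{n\le x}e(n\alpha)n^{-it}\ll x^{1-\eta/3+\epsilon}(\log\tau)^{1/3}
\qquad(x\ge1,\ t\in\mathbb R)
\end{equation}
for every $\epsilon>0$. Here the range $\log\tau>x$ is trivial.

Let $1-\eta/3<\sigma\le1$ and $B>1/\eta$. Partial summation from \eqref{506}, with $\epsilon$
small, gives \eqref{403} with this $B$. For almost every $a$ this holds at all the frequencies
$(a+j)/k$ simultaneously. Now \eqref{204} follows from \eqref{301}.
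\end{proof}

\begin{proof}[Proof of Theorem \ref{th25}]
Let $P\ge4$ and $T\ge(2P)^{11}$ be powers of $2$. After dividing the coefficients in $(P,2P]$
by a factor $O(P^\epsilon)$, we may form $S$ as in Lemma \ref{le51}, with $\cN$ the set of
positive integers. Take $v=P^{-\eta/3}T^\epsilon$, and suppose first that $v\le1$.
Then $L\ge T^{2\epsilon}$ and $v^2L=T^{4\epsilon}$. Hence
\[
\int_{-T}^T|S(a,t)|^2\,\one_{|S|>vP}\,dt\le v^2P^2
\]
for all $a\in[0,1]$ outside a set of measure $O(T^{-4\epsilon})$. These measures are summable
over $P$ and $T$, so almost every $a$ is exceptional for only finitely many pairs.

For the other pairs, Lemma \ref{le32} with $X=4P^2$ and Cauchy's inequality show that every
partial sum of $S(a,t)$ is $O(vP\log P)$ for $|t|\le T/2$. If $v>1$, this bound is trivial.
Choosing $T\asymp P^{11}\tau$, we obtain
\[
\sum_{n\le x}\gamma_ne(na)n^{-it}\ll x^{1-\eta/3}(x\tau)^{O(\epsilon)}.
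\]
The theorem follows by partial summation.
\end{proof}

\section{Lower bounds}

No hypothesis is used in this section. We control $p^{-it}$ for small $p$ with a product of
Fej\'er kernels, as in the Bohr--Jessen proof of Kronecker's theorem.

\begin{lemma}\label{le61}
Let $J\ge2$ be an integer, let $\cP$ be a set of primes not exceeding $(\log T)/(30J)$, and let
$|z_p|=1$ for $p\in\cP$. Define a multiplicative function $g$ by
$g(p^j)=\max(0,1-j/J)z_p^j$ for $p\in\cP$, and $g(p^j)=0$ for $p\notin\cP$.
If $\sum|\gamma_n|\le\sqrt T$, then
\[
\max_{T\le t\le2T}\Big|\sum_n\gamma_nn^{-it}\Big|
\ge(1+o(1))\Big|\sum_n\gamma_ng(n)\Big|-o(1)\qquad(T\to\infty).
\]
\end{lemma}

\begin{proof}
Put $y=(\log T)/(30J)$, and consider the nonnegative function
\[
R(t)=\prod_{p\in\cP}\ \sum_{|j|<J}\Big(1-\frac{|j|}J\Big)(z_pp^{it})^j.
\]
It is a combination of terms $(m/m')^{it}$ with coprime $m,m'\le e^{2Jy}$. The absolute values
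of the coefficients sum to at most $e^{Jy}$, and the coefficient of $n^{it}$ is $g(n)$. If
$m\ne m'n$, then $|\log(m/(m'n))|\ge1/(2m)$. Hence, uniformly in $n\ge1$,
\[
\frac1T\int_T^{2T}R(t)n^{-it}\,dt=g(n)+O(T^{-9/10}).
\]
Now average $\sum\gamma_nn^{-it}$ against $R$, and use $g(1)=1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{th21}]
Let $\alpha=a/k$ and $\frac12<\sigma<1$. We apply the lemma with $J=2$, $y=(\log T)/60$, and
\[
\gamma_n=\one_{n\equiv r\ (k)}\,e(n\alpha)n^{-\sigma}w_1(n/N).
\]
Mellin inversion gives
\[
\sum_n\gamma_nn^{-it}=\frac1{2\pi}\int F_{r,k}(\sigma+it+iu,\alpha)N^{iu}\tilde w_1(iu)\,du.
\]
For $T\le t\le2T$, the range $|u|>T/2$ contributes $O(1)$. Thus, if $N=T^{o(1)}$,
\begin{equation}\label{601}
\Big|\sum_n\gamma_ng(n)\Big|\ll1+\max_{T/2\le t\le3T}|\zeta(\sigma+it,a,c)|.
\end{equation}

(1) Take $N=y/4$, let $\cP$ be the set of primes in $[y/8,y]$, and put $z_p=e(-p\alpha)$. For
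large $y$ only primes contribute to the left side of \eqref{601}, and their contributions are
nonnegative. By the prime number theorem in the class $r$ modulo $k$, the sum is
$\gg y^{1-\sigma}/\log y$. This is the lower bound in \eqref{201}.

(2) Here we make $p^{-it}$ imitate a Dirichlet character, whose modulus is the denominator of a
good approximation to $\alpha$; compare \cite{BG}. Choose $1<\nu<\mu(a)$ and $\lambda'$ with
\[
\lambda<\lambda'<1-\frac1{2\nu}-\sigma.
\]
There are arbitrarily large $q$ with $\alpha=b/q+\beta$ and $|\beta|<q^{-\nu}$. For such a $q$ set
\[
X=q^\nu/100,\qquad y=(\log X)^{1/\lambda'},\qquad T=e^{60y}.
\]
Let $\cP$ consist of the primes $p\le y$ that do not divide $q$. Since $q$ has $O(y^{\lambda'})$
prime factors, each reduced class modulo $k$ contains $\gg y/\log y$ primes of $\cP$.

Put $h=\lfloor\log X/\log y\rfloor$, so that $h=o(\log X)$. Form products of $h$ distinct
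primes of $\cP$, one congruent to $r$ and the others to $1$ modulo $k$. They are all at most $X$,
and for some $c_1>0$ their number is at least
\[
\Big(\frac{c_1y}{h\log y}\Big)^{h-1}\ge(c_1y^{1-\lambda'})^{h-1}=X^{1-\lambda'-o(1)}.
\]
Choose $N\le X$ so that at least $X^{1-\lambda'-o(1)}$ of them lie in $[N,2N]$.

Let $g_0$ be the function $g$ obtained when all $z_p=1$, and put $\xi_n=|\gamma_n|g_0(n)$.
Since $g_0=2^{-h}=X^{-o(1)}$ on our products,
\[
\sum_n\xi_n\ge X^{1-\lambda'-\sigma-o(1)}.
\]
If $\xi_n\ne0$, then $(n,q)=1$ and $|n\beta|\le\frac1{25}$, so $\Re\,e(n\beta)\ge\frac12$.
Orthogonality and Cauchy's inequality give
\[
\frac1{\varphi(q)}\sum_{\chi\bmod q}\Big|\sum_n\gamma_ng_0(n)\chi(n)\Big|^2
=\sum_{j\bmod q}\Big|\sum_{n\equiv j\ (q)}\xi_ne(n\beta)\Big|^2
\ge\frac1{4q}\Big(\sum_n\xi_n\Big)^2.
\]
Take $z_p=\chi(p)$ for a character attaining at least this average. The left side of
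\eqref{601} is then at least $X^{1-\lambda'-\sigma-1/(2\nu)-o(1)}$, which exceeds a fixed
positive power of $X$. As $\log X=((\log T)/60)^{\lambda'}$ and $\lambda'>\lambda$, assertion (2)
follows.
\end{proof}

\section{The edge of the critical strip}

On the line $\sigma=1$, the short sum in \eqref{403} is governed by small multiples of primes.
The following lemma is a logarithmically weighted form of the principle found in \cite{MV,GL}.
We include a proof.

\begin{lemma}\label{le71}
Let $\alpha$ be irrational with $\mu(\alpha)<\infty$, and let $D\ge1$. Uniformly for $Y\ge3$
and completely multiplicative $f$ with $|f|\le1$,
\[
\sum_{n\le Y}\frac{f(n)e(n\alpha)}n
=\sum_{p\le Y}\frac{f(p)}p\sum_{d\le D}\frac{f(d)e(dp\alpha)}d
+O\Big(\frac{\log\log Y}{\sqrt D}\Big)+O_{\alpha,D}(1).
\]
The first implied constant is absolute.
\end{lemma}

\begin{proof}
It suffices to show that for $x\ge x_0(\alpha,D)$,
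\begin{equation}\label{701}
\sum_{n\le x}f(n)e(n\alpha)=\sum_{d\le D}\ \sum_{p\le x/d}f(dp)e(dp\alpha)
+O\Big(\frac x{\sqrt D\log x}\Big).
\end{equation}
Indeed, partial summation then gives the lemma with the range $p\le Y/d$, and extending this to
$p\le Y$ costs $O_D(1)$.

Put $U=(\log x)^{12}$. Since $\mu(\alpha)<\infty$, the denominator $q\le x/U$ supplied by
Dirichlet's theorem exceeds $U$ for large $x$. By Lemma \ref{le33}, the terms with
$P^+(n)\le x/U$ contribute $O(x/(\log x)^2)$. The others are $n=dp$ with $x/U<p\le x/d$.
Those with $d\le D$ give the main term of \eqref{701}, up to $O(Dx/U)$.

Now let $E=2^jD<U$, and let $S_E$ be the contribution of $E<d\le2E$. Cauchy's inequality in $p$ gives
\[
|S_E|^2\le\pi(x/E)\sum_{E<d,d'\le2E}\
\Big|\sum_{x/U<p\le x/\max(d,d')}e((d-d')p\alpha)\Big|.
\]
The diagonal terms of the double sum total $O(x/\log x)$. For $d\ne d'$, apply Dirichlet's
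theorem to $(d-d')\alpha$ with denominators up to $\sqrt x$. Since $\mu(\alpha)<\infty$, the
resulting denominator $q$ exceeds a fixed positive power of $x$. Vinogradov's estimate
\cite[Chap.~25]{Da} bounds the sum over $p$ by
\[
\ll\big(xq^{-1/2}+x^{4/5}+(xq)^{1/2}\big)(\log x)^4\ll x^{1-c_2},
\]
with $c_2=c_2(\alpha)>0$. Hence $S_E\ll x/(\sqrt E\log x)$ for large $x$. Summing over $E$
proves \eqref{701}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th22} and of the rest of Theorem \ref{th23}]
Let $\alpha=a/k$. In both theorems we may assume that $\mu(a)<\infty$, and that \eqref{403}
holds at $\sigma=1$ for all the frequencies $\alpha+j/k$, with a common $B\ge1$. Fix $D\ge k$.
For $(h,k)=1$ put
\[
G_{f,h}(x)=\sum_{\substack{d\le D\\dh\equiv r\ (k)}}\frac{f(d)e(dx)}d,\qquad
\Psi_D(f)=\frac1{\varphi(k)}\sum_{\substack{h\bmod k\\(h,k)=1}}\int_0^1|G_{f,h}(x)|\,dx.
\]
By Parseval's formula,
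\begin{equation}\label{702}
\sup_f\Psi_D(f)=\kappa_k/k+O(D^{-1/2}).
\end{equation}
Let $y=\sqrt{\log T}$, so that $\log\log y\sim\log_3T$. Combine \eqref{301}, \eqref{403} and
Lemma \ref{le71}, with $f_t(n)=n^{-it}$. The primes with $p\le D$ or $y<p\le(\log T)^B$
contribute $O_D(1)$. Thus for $|t|\le2T$,
\begin{equation}\label{703}
F_{r,k}(1+it,\alpha)=\sum_{D<p\le y}\frac{p^{-it}}pG_{f_t,p}(p\alpha)
+O\Big(\frac{\log_3T}{\sqrt D}\Big)+O_D(1).
\end{equation}
By Vinogradov's theorem, $p\alpha$ is equidistributed modulo one as $p$ runs through any reduced
class modulo $k$. For fixed $D$ the functions $|G_{f,h}|$ are uniformly bounded and
equicontinuous. Therefore, uniformly in $f$,
\begin{equation}\label{704}
\sum_{D<p\le y}\frac{|G_{f,p}(p\alpha)|}p=(\Psi_D(f)+o(1))\log_3T.
\end{equation}
Recall that $|\zeta(1+it,a,c)|=k|F_{r,k}(1+it,\alpha)|$. Letting $T\to\infty$ and then
$D\to\infty$ in \eqref{702}--\eqref{704}, we get $\limsup M(1,T)/\log_3T\le\kappa_k$.

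For the opposite inequality fix $f$, $D$ and $J$. Let $\cP$ be the set of all primes up to $y$.
Put $z_p=f(p)$ for $p\le D$. For $p>D$, choose $z_p$ so that
$z_pG_{f,p}(p\alpha)=|G_{f,p}(p\alpha)|$. The function $g$ of Lemma \ref{le61} then satisfies
\[
g(dp)=f(d)z_p+O_D(1/J)\qquad(d\le D<p\le y).
\]
Apply that lemma to the Dirichlet polynomial on the right of \eqref{703}. By \eqref{704}, its
maximum modulus on $[T,2T]$ is at least
\[
\big(\Psi_D(f)+O_D(1/J)+o(1)\big)\log_3T.
\]
Let $T\to\infty$ and then $J\to\infty$. Take the supremum over $f$, and finally let
$D\to\infty$. This gives $\liminf M(1,2T)/\log_3T\ge\kappa_k$, and \eqref{203} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor24}]
Hurwitz's formula \cite[Theorem 12.6]{Ap} states that for $\sigma<1$,
\[
\zeta(s,c)=\frac{\Gamma(1-s)}{(2\pi)^{1-s}}
\Big(e^{-\pi i(1-s)/2}F(1-s,c)+e^{\pi i(1-s)/2}F(1-s,-c)\Big).
\]
As $t\to+\infty$ the first term is exponentially small. Stirling's formula and complex
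conjugation give
\[
|\zeta(\sigma+it,c)|=(1+o(1))\Big(\frac t{2\pi}\Big)^{\frac12-\sigma}|F(1-\sigma+it,c)|+O(e^{-t}).
\]
By \eqref{102}, all the assertions follow from Theorems \ref{th21}--\ref{th23}, applied with
$(c,1)$ in place of $(a,c)$.
\end{proof}

\section{Concluding remarks}

These results do not settle the full question of Garunk\v{s}tis and Steuding. For rational $c$
and irrational $a$, the Lindel\"of bound remains open in the range $\frac12\le\sigma<\frac34$.
Theorem \ref{th21} shows that it cannot hold in logarithmic form for $\frac12<\sigma<\frac34$.
We have also left undecided the behavior on the line $\sigma=\sigma_a$ itself.

Under $Z(\frac12)$, for almost all $a$ and $\frac56<\sigma<1$, the true exponent of $\log T$ in
$M(\sigma,T)$ lies between $1-\sigma$ and $2-2\sigma$. This is the same gap that the classical
bounds leave for $\log\zeta(s)$. It disappears on $\sigma=1$, because $\log\log Y$ has the same
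asymptotic size for every power $Y$ of $\log T$.

Finally, every upper bound here uses the multiplicativity of $n^{-it}$. The method gives nothing
near $\sigma=1$ when $c$ is irrational, and nothing near $\sigma=0$ when $a$ is irrational. It
would be interesting to prove the Lindel\"of bound in some strip for a Lerch zeta function with
both parameters irrational.

\end{document}
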